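\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nn}{}[section]

\newcommand{\dF}{\delta_{\mathrm{Fal}}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\muh}{\mu_{\mathrm{hyp}}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{The mean value of Faltings's delta function in Galois coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In \cite{Faltings}, G.~Faltings attached a real number $\dF(X)$ to every compact Riemann surface $X$ of positive genus. It is the archimedean term of the arithmetic Noether formula, and also of the arithmetic Bogomolov--Miyaoka--Yau inequality through which A.~N.~Parshin \cite{Parshin} hoped to bound the heights of rational points. In both places it is summed over all complex embeddings of a field of definition $L$ of the curve. The quantity of arithmetic interest is therefore the mean value
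\begin{align*}
\langle\dF(X)\rangle:=\frac{1}{[L\colon\mathbb{Q}]}\sum_{\sigma\colon L\hookrightarrow\mathbb{C}}\dF(X^{\sigma}).
\end{align*}

J.~Jorgenson and J.~Kramer expressed $\dF(X)$ through the hyperbolic heat kernel in \cite{JK1}. For coverings $X$ of a fixed Riemann surface they deduced a bound of the shape $O(g_{X}(1+1/\lambda_{X,1}))$, where $g_{X}$ is the genus and $\lambda_{X,1}$ is the smallest non-zero eigenvalue of the hyperbolic Laplacian. In answer to a question of Parshin, they made the constant explicit in \cite{JK2}. The eigenvalue remained, and it cannot be omitted: there are cyclic coverings for which $\dF(X)$ has order $g_{X}^{2}$. Since then, A.~Javanpeykar \cite{Javanpeykar} has bounded $\langle\dF(X)\rangle$ by a polynomial in the Belyi degree, R.~Wilms \cite{Wilms} has proved a lower bound for $\dF(X)$ which is linear in $g_{X}$, and J.~Yu, X.~Yuan, and S.~Zhou \cite{YYZ} have estimated the closely related Zhang--Kawazumi invariant in terms of the systole, up to powers of $g_{X}$. Asymptotic formulas in large genus have been studied very recently in \cite{Asym}, for sequences converging locally to the hyperbolic plane and subject to further uniformity hypotheses, and in \cite{Modular} for modular curves.

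The purpose of this article is to show that, for Galois coverings, the eigenvalue disappears from the mean value, and that an algebraic invariant, the gonality $\gon(X)$, takes its place. Let $X$ run through the Galois coverings of a fixed curve over $\Qbar$ with fixed ramification data, with no condition on the Galois group, and put
\begin{align*}
\kappa:=2-2\log(2\pi^{4}).
\end{align*}
We prove in Theorem~\ref{6.1} and Corollary~\ref{6.2} that
\begin{align}
\label{1}
c\,\frac{g_{X}\log(g_{X})}{\gon(X)}+\kappa g_{X}-o(g_{X})\,\leq\,\langle\dF(X)\rangle\,\leq\,C\,\frac{g_{X}\log(g_{X})}{\gon(X)}+C\,g_{X}
\end{align}
with constants $c,C>0$ depending only on the base. Thus $\langle\dF(X)\rangle=O(g_{X})$ \emph{if and only if} $\gon(X)\gg\log(g_{X})$. In Theorem~\ref{6.4} we show that, in a tower of Galois coverings, $\langle\dF(X)\rangle/g_{X}$ converges to a finite, explicit invariant of the limiting infinite coverings \emph{if and only if} $\gon(X)/\log(g_{X})$ tends to infinity. For some bases no mean value is needed; in particular, $\dF(X)=O(g_{X})$ for all Hurwitz curves, with an absolute constant (Corollary~\ref{6.5}).

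The proof has three ingredients. The formula of \cite{JK1} splits $\dF(X)$ into a term which depends only on the local geometry of $X$ and a sum of reciprocals of small eigenvalues; this truncation is modeled on R.~Lyons's treatment of spanning trees in \cite{Lyons}. Next, the structure theorem for approximate groups of E.~Breuillard, B.~Green, and T.~Tao \cite{BGT} shows that the sum can be large only because of torsion points close to the origin in one of finitely many Jacobians. This step is close in spirit to the work of Breuillard--Tointon \cite{BT} and Tessera--Tointon \cite{TT} on diameters and resistances of finite Cayley graphs. Finally, the period theorem of Masser--W\"ustholz \cite{MW}, in the averaged form due to \'E.~Gaudron and G.~R\'emond \cite{GR}, shows that few Galois conjugates have such torsion points, unless the covering essentially comes from an isogeny of elliptic curves. The lower bound in \eqref{1} rests on an eigenvalue estimate of N.~Korevaar \cite{Korevaar}. It is well known that a spectral gap forces large gonality (see \cite{EHK} for arithmetic applications); our argument provides a partial converse on average over conjugates.

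We should also say what is not proved. The upper bound is restricted to Galois coverings. The constant $C$ is not effective, since the constants in \cite{BGT} are not, and we obtain no bound for the heights of rational points.

The paper is organized as follows. Section~2 fixes notation, and section~3 isolates the contribution of the small eigenvalues to $\dF(X)$. Section~4 contains the group theory and section~5 the estimates for Galois orbits. The main results are derived in section~6, and section~7 records their consequences for Noether's formula and Parshin's inequality.

\section{Basic notations}

\begin{nn}\label{2.1}
\textbf{Coverings and mean values.} We regard $\Qbar$ as a subfield of $\mathbb{C}$. We fix a smooth projective connected curve $X_{0}/\Qbar$ of genus $g_{0}$, distinct points $P_{1},\ldots,P_{q}\in X_{0}(\Qbar)$ with $q\geq0$, and integers $m_{i}\geq2$ such that
\begin{align*}
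v_{0}:=2\pi\Big(2g_{0}-2+\sum_{i=1}^{q}\Big(1-\frac{1}{m_{i}}\Big)\Big)>0.
\end{align*}
These data will be called the \emph{base}. A \emph{covering} will mean a connected Galois covering $X\to X_{0}$ over $\Qbar$ which has ramification index $m_{i}$ above $P_{i}$ and is unramified elsewhere. We write $G$ for its group and $n=|G|$ for its degree, and we assume $n\geq2$. Then $4\pi(g_{X}-1)=nv_{0}$, so that $g_{X}\asymp n$. The gonality $\gon(X)$ is the least degree of a non-constant morphism $X\to\mathbb{P}^{1}$.

We equip $\mathcal{G}:=\mathrm{Gal}(\Qbar/\mathbb{Q})$ with its Haar probability measure. If $f$ is an invariant of complex varieties and $Z$ is defined over $\Qbar$, we put
\begin{align*}
\langle f(Z)\rangle:=\int_{\mathcal{G}}f(Z^{\sigma})\,\mathrm{d}\sigma,
\end{align*}
and similarly for varieties with additional structure. Except in section~5, constants depend only on the base. As the base has finitely many conjugates, every estimate for $X$ holds with the same constants for all the $X^{\sigma}$.

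The base is uniformized by a cocompact Fuchsian group $\Gamma_{0}$ acting on the upper half-plane $\HH$. We have $X(\mathbb{C})=\Gamma\backslash\HH$ and $G=\Gamma_{0}/\Gamma$ for a torsionfree normal subgroup $\Gamma$. We fix a compact Dirichlet polygon $\mathcal{F}$ for $\Gamma_{0}$; its volume for the hyperbolic measure $\muh$ is $v_{0}$. The finite symmetric set $S_{0}:=\{\gamma\in\Gamma_{0}\,|\,\gamma\mathcal{F}\cap\mathcal{F}\neq\emptyset\}$ contains $1$ and generates $\Gamma_{0}$. Its image in $G$ is denoted by $S$.
\end{nn}

\begin{nn}\label{2.2}
\textbf{Eigenvalues and heat kernels.} Let $0=\lambda_{0}<\lambda_{1}\leq\lambda_{2}\leq\ldots$ be the eigenvalues of the hyperbolic Laplacian $\Delta$ on $X$, with real orthonormal eigenfunctions $\varphi_{j}$. For $\lambda>0$ and $T\geq1$, we put
\begin{align*}
N_{X}(\lambda):=\#\{j\geq1\,|\,\lambda_{j}\leq\lambda\},\qquad R_{T}(X):=\sum_{j\geq1}\frac{e^{-\lambda_{j}T}}{\lambda_{j}}.
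\end{align*}
Let $K_{\HH}(t;z,w)$ be the heat kernel of $\HH$. Its value $K_{\HH}(t;0)$ on the diagonal is $O(e^{-t/4})$ for $t\geq1$. For a torsionfree normal subgroup $\Gamma\subset\Gamma_{0}$, of finite or infinite index, we define the $\Gamma_{0}$-invariant functions
\begin{align*}
HK_{\Gamma}(t;z):=\sum_{\gamma\in\Gamma\setminus\{1\}}K_{\HH}(t;z,\gamma z),\qquad F_{\Gamma,T}(z):=\int_{0}^{T}HK_{\Gamma}(t;z)\,\mathrm{d}t,
\end{align*}
and the number
\begin{align}
\label{2}
D_{T}(\Gamma):=\kappa+\frac{4\pi}{v_{0}}\int_{\mathcal{F}}\bigg(2\pi\,|\nabla F_{\Gamma,T}(z)|^{2}+\int_{0}^{T}\Big(2+\frac{6}{t}\Big)HK_{\Gamma}(t;z)\,\mathrm{d}t\bigg)\muh(z)\ \geq\ \kappa.
\end{align}
The series $HK_{\Gamma}(t;z)/t$ and $\nabla HK_{\Gamma}(t;z)$ are majorized termwise by the corresponding sums of absolute values over all hyperbolic elements of $\Gamma_{0}$. These sums are bounded for $0<t\leq T$, by the Gaussian decay of $K_{\HH}$ and because the translation lengths in $\Gamma_{0}$ are bounded away from $0$. Hence $D_{T}(\Gamma)=O_{T}(1)$, and for a decreasing sequence of subgroups $\Gamma_{k}$ dominated convergence gives
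\begin{align}
\label{3}
\lim_{k\to\infty}D_{T}(\Gamma_{k})=D_{T}\Big(\bigcap_{k}\Gamma_{k}\Big).
\end{align}
\end{nn}

\begin{nn}\label{2.3}
\textbf{Selberg zeta function.} For $X=\Gamma\backslash\HH$, let
\begin{align}
\label{4}
H_{X}(t):=\int_{X}HK_{\Gamma}(t;z)\,\muh(z)=1+\sum_{j\geq1}e^{-\lambda_{j}t}-nv_{0}K_{\HH}(t;0).
\end{align}
By \cite{McKean}, the Selberg zeta function satisfies $\log Z_{X}(s)=-\int_{0}^{\infty}H_{X}(t)e^{-s(s-1)t}\,\mathrm{d}t/t$ for $s>1$. Letting $s\to1$ in this formula and in its derivative, we obtain
\begin{align}
\label{5}
c_{X}:=\lim_{s\to1}\bigg(\frac{Z_{X}'}{Z_{X}}(s)-\frac{1}{s-1}\bigg)&=1+\int_{0}^{\infty}\big(H_{X}(t)-1\big)\,\mathrm{d}t,\\
\label{6}
-\log Z_{X}'(1)&=\int_{0}^{1}H_{X}(t)\,\frac{\mathrm{d}t}{t}+\int_{1}^{\infty}\big(H_{X}(t)-1\big)\,\frac{\mathrm{d}t}{t}-\gamma_{\mathrm{E}},
\end{align}
where $\gamma_{\mathrm{E}}$ is Euler's constant.
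\end{nn}

\section{Faltings's delta function and small eigenvalues}

\begin{nn}\label{3.1}
\textbf{The formula of Jorgenson and Kramer.} Put
\begin{align*}
F(z):=\int_{0}^{\infty}\Big(HK_{\Gamma}(t;z)-\frac{1}{nv_{0}}\Big)\mathrm{d}t.
\end{align*}
Theorem~3.8 of \cite{JK1}, restated as Theorem~3.2 of \cite{JK2}, reads
\begin{align}
\label{7}
\dF(X)=2\pi\Big(1-\frac{1}{g_{X}}\Big)\int_{X}|\nabla F|^{2}\,\muh-6\log Z_{X}'(1)+2c_{X}+c(g_{X}).
\end{align}
Here $c(g)=a(g)-6b(g)+2(g-1)\log(4)+O(\log g)$, where $b(g)=(g-1)(4\zeta'(-1)-1/2+\log(2\pi))$ and $a(g)$ is the constant in the formula relating $\dF(X)$ to the determinant of the Laplacian of the Arakelov metric. For $a(g)$ we use the value determined by R.~Wentworth \cite{Wentworth}, namely $a(g)=(g-1)(24\zeta'(-1)-1-2\log\pi)+O(1)$, which gives
\begin{align}
\label{8}
c(g)=\kappa\,(g-1)+O(\log g).
\end{align}
The value of $a(g)$ printed in \cite{JK2} differs from Wentworth's by a linear function of $g$. This affects only the numerical value of $\kappa$.
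\end{nn}

We next compare the bottom of the spectrum of $X$ with the Cayley graph of $G$. The discretization is the usual one (see \cite{Brooks}), and the averaging over balls goes back to \cite{CSC}. The lemma holds for any cocompact group in place of $\Gamma_{0}$, with $c_{1}$ depending on that group.

\begin{nn}\label{3.2}
\textbf{Lemma.} \emph{There is a constant $c_{1}>0$ with the following property. Let $r\geq1$ be an integer, and let $W$ be the complex span of the $\varphi_{j}$ with $j\geq0$ and $\lambda_{j}\leq c_{1}r^{-2}$. Then:
\begin{itemize}
\item[\rm(a)] $\dim W\leq4n/|S^{r}|$.
\item[\rm(b)] Every normal subgroup of $G$ contained in $S^{r}$ acts trivially on $W$.
\item[\rm(c)] A character $\chi\colon G\to\mathbb{C}^{\times}$ occurs in $W$ at most once, and if it occurs, then $|\chi(s)-1|\leq1/(2r)$ for all $s\in S$.
\end{itemize}
Moreover, $N_{X}(\lambda)\ll n(\sqrt{\lambda}+\lambda)$ for all $\lambda>0$.}
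\begin{proof}
For a function $f$ on $X$, let $\hat{f}(\gamma)$ be its average over $\gamma\mathcal{F}$. This is a function on $G$, and $f\mapsto\hat{f}$ commutes with the left action of $G$. We apply the Poincar\'e inequality to the translates of $\mathcal{F}$, and to the translates of a disc containing $S_{0}\mathcal{F}$. Summing over $G$ gives
\begin{align*}
\|f\|^{2}\leq v_{0}\|\hat{f}\|^{2}+O\big(\|\nabla f\|^{2}\big),\qquad\|\hat{f}(\,\cdot\,s)-\hat{f}\|^{2}\ll\|\nabla f\|^{2}\quad(s\in S).
\end{align*}
For $f\in W$ we have $\|\nabla f\|^{2}\leq c_{1}r^{-2}\|f\|^{2}$. So, if $c_{1}$ is small enough, $f\mapsto\hat{f}$ is injective on $W$ and $\|\hat{f}(\,\cdot\,s)-\hat{f}\|\leq\|\hat{f}\|/(2r)$. This proves (c), since a function on $G$ transforming by a character is determined by its value at $1$. It also gives
\begin{align}
\label{9}
\|\hat{f}(\,\cdot\,h)-\hat{f}\|\leq\tfrac{1}{2}\|\hat{f}\|\qquad(f\in W,\ h\in S^{r}).
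\end{align}
Let $A$ be the average of the right translations by the elements of $S^{r}$. By \eqref{9}, we have $\|A\hat{f}\|\geq\|\hat{f}\|/2$ for $f\in W$. The squared Hilbert--Schmidt norm of $A$ is $n/|S^{r}|$, and (a) follows. If $H\subset S^{r}$ is a normal subgroup, then left and right averaging over $H$ agree. By \eqref{9}, the projection of $W$ onto its $H$-invariants is injective, which is (b).

For $\lambda\leq c_{1}$, take $r=\lfloor(c_{1}/\lambda)^{1/2}\rfloor$. If $S^{r}=G$, then $N_{X}(\lambda)=0$ by (b) and (c). Otherwise $|S^{r}|>r$, and (a) gives $N_{X}(\lambda)\ll n\sqrt{\lambda}$. For $\lambda>c_{1}$, Neumann bracketing with $n$ copies of $\mathcal{F}$ gives $N_{X}(\lambda)\ll n\lambda$.
\end{proof}
\end{nn}

\begin{nn}\label{3.3}
\textbf{Proposition.} \emph{For $T'\geq T\geq1$, we have
\begin{align}
\label{10}
\int_{\mathcal{F}}\big|\nabla(F_{\Gamma,T'}-F_{\Gamma,T})\big|^{2}\,\muh\ll T^{-1}
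\end{align}
and}
\begin{align}
\label{11}
\dF(X)=(g_{X}-1)D_{T}(\Gamma)+2R_{T}(X)+O\big(nT^{-1/2}+T+\log n\big).
\end{align}
\begin{proof}
Up to a function of $t$ alone, $HK_{\Gamma}(t;z)$ equals $\sum_{j\geq1}e^{-\lambda_{j}t}\varphi_{j}(z)^{2}$. Hence
\begin{align*}
\Delta HK_{\Gamma}(t;z)=2\sum_{j\geq1}e^{-\lambda_{j}t}\big(\lambda_{j}\varphi_{j}(z)^{2}-|\nabla\varphi_{j}(z)|^{2}\big).
\end{align*}
Put $u_{j}:=\lambda_{j}\varphi_{j}^{2}+|\nabla\varphi_{j}|^{2}$. The interior elliptic estimate, applied to the eigenfunction $\varphi_{j}$ and to the eigenform $\mathrm{d}\varphi_{j}$, shows that $u_{j}(z)$ is at most a constant times $(1+\lambda_{j})^{2}$ times the integral of $u_{j}$ over the unit disc around $z$ in $\HH$. The sum of the $u_{j}$ over an eigenspace is $\Gamma_{0}$-invariant, so its integral over that disc is $O(1/n)$ times its integral over $X$. As $\int_{X}u_{j}\,\muh=2\lambda_{j}$, Lemma~\ref{3.2} yields
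\begin{align*}
|\Delta HK_{\Gamma}(t;z)|\ll\frac{1}{n}\sum_{j\geq1}\lambda_{j}(1+\lambda_{j})^{2}e^{-\lambda_{j}t}\ll t^{-3/2}\qquad(t\geq1).
\end{align*}
Now $HK_{\Gamma}(t;\cdot)$ is a function on the fixed orbifold $\Gamma_{0}\backslash\HH$, on which $\|\nabla u\|\ll\|\Delta u\|$ for all smooth $u$. Integration over $t$ proves \eqref{10}, as well as the same estimate with $F$ in place of $F_{\Gamma,T'}$. Since $\nabla F_{\Gamma,1}$ is bounded, it follows that
\begin{align*}
\Big(1-\frac{1}{g_{X}}\Big)\int_{X}|\nabla F|^{2}\,\muh=n\int_{\mathcal{F}}|\nabla F_{\Gamma,T}|^{2}\,\muh+O\big(nT^{-1/2}+1\big).
\end{align*}
By \eqref{4} and Lemma~\ref{3.2}, we have $H_{X}(t)-1=O(nt^{-1/2})$ for $t\geq1$. So \eqref{4}--\eqref{6} give
\begin{align*}
c_{X}&=\int_{0}^{T}H_{X}(t)\,\mathrm{d}t+R_{T}(X)+O\big(ne^{-T/4}+T\big),\\
-\log Z_{X}'(1)&=\int_{0}^{T}H_{X}(t)\,\frac{\mathrm{d}t}{t}+O\big(nT^{-1/2}+T\big).
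\end{align*}
Inserting these three formulas and \eqref{8} into \eqref{7}, and using $n=4\pi(g_{X}-1)/v_{0}$, we obtain \eqref{11}.
\end{proof}
\end{nn}

\section{Small eigenvalues and abelian coverings}

\begin{nn}\label{4.1}
\textbf{Approximate groups.} A finite symmetric subset $A$ of a group, containing $1$, is called a $K$-approximate group if $A^{2}\subset YA$ for a symmetric set $Y$ with at most $K$ elements. We use Theorem~1.6 of \cite{BGT}: for such an $A$ there are a subgroup $G'$ of the ambient group and a normal subgroup $H$ of $G'$ such that $H\subset A^{4}$, the quotient $G'/H$ is nilpotent of step $O_{K}(1)$, and $A$ is covered by $O_{K}(1)$ left cosets of $G'$.
\end{nn}

\begin{nn}\label{4.2}
\textbf{Lemma.} \emph{There are constants $C_{1},c_{2}>0$ and an integer $\ell_{0}\geq2$ with the following property. If $|S^{\ell}|\leq\ell^{5/2}$ for an integer $\ell\geq\ell_{0}$, then $G$ has a normal subgroup $G'$ of index at most $C_{1}$ whose commutator subgroup fixes every $\varphi_{j}$ with $\lambda_{j}\leq c_{2}\ell^{-2}$.}
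\begin{proof}
Throughout, $\ell$ is sufficiently large. There is an integer $r$ with $\sqrt{\ell}\leq r\leq\ell/5$ and $|S^{5r}|\leq5^{6}|S^{r}|$, since otherwise $|S^{\ell}|\gg\ell^{3}$. Let $Y\subset S^{4r}$ be maximal such that the sets $yS^{r}$, $y\in Y$, are disjoint. Then $|Y|\leq5^{6}$ and $S^{4r}\subset YS^{2r}$. Thus $A:=S^{2r}$ is a $2\cdot5^{6}$-approximate group, and we obtain $G'$ and $H\subset S^{8r}$ as in \ref{4.1}. The set $S^{2r}$ meets at least $\min\{2r,[G\colon G']\}$ left cosets of $G'$. Therefore $[G\colon G']$ is bounded by an absolute constant.

The preimage $\Gamma'\subset\Gamma_{0}$ of $G'$ thus belongs to a finite set of subgroups, which does not depend on $X$ or $\ell$. For each of these we fix a generating set as in \ref{2.1}, and we write $S'$ for its image in $G'$. Since subgroups of finite index are undistorted, there is a constant $C$ such that
\begin{align*}
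S'\subset S^{C},\qquad G'\cap S^{i}\subset S'^{\,Ci}\quad(i\geq1).
\end{align*}

Let $Q:=G'/H$, and let $U\subset Q$ consist of $1$, the left-normed commutators of weight at least $2$ in the elements of $S'$, and their inverses. This set has bounded cardinality and generates $[Q,Q]$. The commutator subgroup of a finitely generated nilpotent group is at least quadratically distorted (see \cite{Guivarch}). Applied to a free nilpotent group of bounded rank and step, this shows that every element of $U^{i^{2}}$ is a product of $O(i)$ elements of $S'$. Hence we may choose an integer $i\asymp\ell$ such that $S'^{\,i}U^{i^{2}}$ lies in the image of $G'\cap S^{\ell}$ in $Q$. In particular,
\begin{align*}
\big|S'^{\,i}U^{i^{2}}\big|\leq\ell^{5/2}<i^{3}.
\end{align*}

We claim that $U^{i^{2}}=[Q,Q]$. If the abelianization of $Q$ has at least $i$ elements, then $S'^{\,i}$ meets at least $i$ cosets of $[Q,Q]$. So $|U^{i^{2}}|<i^{2}$, and the increasing sequence of powers of $U$ has stabilized at $U^{i^{2}}$. If the abelianization has fewer than $i$ elements, then each quotient of the lower central series of $Q$ has exponent less than $i$. Every element of $[Q,Q]$ is then a product of $O(i)\leq i^{2}$ elements of $U$. This proves the claim.

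Since $H\subset S^{8r}$, it follows that every element of $[G',G']$ is a product of $O(\ell)$ elements of $S'$. By Lemma~\ref{3.2}\,(b), applied to $\Gamma'$, the group $[G',G']$ fixes the eigenfunctions with eigenvalue at most $c_{2}\ell^{-2}$. Finally, we replace $G'$ by the intersection of its conjugates.
\end{proof}
\end{nn}

\begin{nn}\label{4.3}
\textbf{Lattice sums.} Let $J$ be a polarized complex abelian variety, with the norm on $\Lie(J)$ given by the Riemann form. For a finite subgroup $\Xi\subset J$ and $T>0$, we put
\begin{align*}
\Lambda(\Xi):=\exp_{J}^{-1}(\Xi),\qquad\Sigma_{T}(\Xi):=\sum_{\omega\in\Lambda(\Xi)\setminus\{0\}}\frac{e^{-T\|\omega\|^{2}}}{\|\omega\|^{2}}.
\end{align*}
Let $\mathcal{I}(X)$ be the set of curves $X'=X/G'$, where $G'$ is a normal subgroup of $G$ of index at most $C_{1}$. For $X'\in\mathcal{I}(X)$, we give $\Pic^{0}(X')$ its principal polarization and put
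\begin{align*}
\Xi_{X'}:=\ker\big(\Pic^{0}(X')\longrightarrow\Pic^{0}(X)\big).
\end{align*}
Under the identification $\Pic^{0}(X')=\mathrm{Hom}(\pi_{1}(X'),\mathrm{U}(1))$, this is a group of characters of $G'$, so $|\Xi_{X'}|\leq n$. The set $\mathcal{I}(X)$ has bounded cardinality, and its members belong to a finite set of curves depending only on the base. Both $\mathcal{I}(X)$ and $\Xi_{X'}$ are defined algebraically, so their formation commutes with conjugation by $\mathcal{G}$.
\end{nn}

\begin{nn}\label{4.4}
\textbf{Proposition.} \emph{There is a constant $c_{3}>0$ such that, for all $T\geq1$,}
\begin{align*}
R_{T}(X)\ll nT^{-1/4}+\sum_{X'\in\mathcal{I}(X)}\Sigma_{c_{3}T}(\Xi_{X'}).
\end{align*}
\begin{proof}
Let $\ell\geq\ell_{0}$ be minimal with $|S^{\ell}|\leq\ell^{5/2}$; it exists because $G$ is finite. Let $G'$ be given by Lemma~\ref{4.2}, let $\Gamma'$ be its preimage in $\Gamma_{0}$, and put $X':=X/G'$. We are free to decrease $c_{2}$.

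The span of the eigenfunctions with eigenvalue at most $c_{2}\ell^{-2}$ has a basis of eigenfunctions which transform by characters of $G'$. We apply Lemma~\ref{3.2}\,(c) to $\Gamma'$. It shows that these characters are distinct, that the trivial one belongs to the constant function, and that the character $\chi$ belonging to an eigenvalue $\lambda$ is at distance $O(\sqrt{\lambda})$ from the origin of the compact Lie group $\mathrm{Hom}(\Gamma',\mathrm{U}(1))$. If $c_{2}$ is small, $\chi$ lies in the identity component, which is $\Pic^{0}(X')$. As $\chi$ is trivial on $\Gamma$, it lies in $\Xi_{X'}$. Thus the non-zero eigenvalues $\lambda\leq c_{2}\ell^{-2}$, counted with multiplicity, give rise to distinct non-zero vectors $\omega\in\Lambda(\Xi_{X'})$ with $c_{3}\|\omega\|^{2}\leq\lambda$. Their contribution to $R_{T}(X)$ is $O(\Sigma_{c_{3}T}(\Xi_{X'}))$.

By the minimality of $\ell$, we have $|S^{r}|\gg r^{5/2}$ for $1\leq r<\ell$, and hence for all $r\ll\ell$. Lemma~\ref{3.2} therefore gives $N_{X}(\lambda)\ll n\lambda^{5/4}$ for $\lambda>c_{2}\ell^{-2}$. By partial summation, the remaining eigenvalues contribute
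\begin{align*}
\ll n\int_{0}^{\infty}\lambda^{5/4}\big(\lambda^{-2}+T\lambda^{-1}\big)e^{-\lambda T}\,\mathrm{d}\lambda\ll nT^{-1/4},
\end{align*}
which proves the proposition.
\end{proof}
\end{nn}

\section{Galois orbits of finite subgroups of abelian varieties}

In this section, $J$ is a fixed polarized abelian variety over $\Qbar$ of dimension $d\geq1$, and constants depend only on $J$. We let $\Xi\subset J(\Qbar)$ be a finite subgroup of order $m$, and we let $n\geq2$ be a number with $m\leq n$.

\begin{nn}\label{5.1}
\textbf{Successive minima.} Let $\rho_{1}\leq\ldots\leq\rho_{2d}$ be the successive minima of $\Lambda(\Xi)$, and write $\rho(\Xi):=\rho_{1}$. The lattice $\Lambda(\Xi)$ contains the period lattice of $J$ with index $m$. Hence $1/m\ll\rho_{i}\ll1$ for all $i$, and $\rho_{1}\cdots\rho_{2d}\asymp1/m$ by Minkowski's theorem. The number $M(r)$ of non-zero lattice vectors of length at most $r$ vanishes for $r<\rho_{1}$ and satisfies
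\begin{align}
\label{12}
M(r)\ll\sum_{i=1}^{2d}\frac{r^{i}}{\rho_{1}\cdots\rho_{i}}\ll\frac{r}{\rho_{1}}+\frac{r^{2}}{\rho_{1}\rho_{2}}+n\sum_{i=3}^{2d}r^{i}.
\end{align}
For $T$ bounded below by a positive constant, partial summation gives
\begin{align}
\label{13}
\Sigma_{T}(\Xi)\ll\int_{\rho_{1}}^{\infty}M(r)\,e^{-Tr^{2}/2}\,\frac{\mathrm{d}r}{r^{3}}\ll\frac{1}{\rho_{1}^{2}}+\frac{\log n}{\rho_{1}\rho_{2}}+nT^{-1/2}.
\end{align}

For an elliptic curve $B\subset J$ through the origin, we put
\begin{align*}
e_{B}:=\frac{|\Xi\cap B|}{\deg B},\qquad e(\Xi):=\max_{B}e_{B},
\end{align*}
with $e(\Xi):=0$ if $J$ contains no elliptic curve. These numbers do not change under conjugation. The plane lattice $\Lambda(\Xi)\cap\Lie(B)$ has covolume $1/e_{B}$. Consequently, the orthogonal projection of $\Lambda(\Xi)$ to $\Lie(B)^{\perp}$ is a lattice of covolume $\asymp e_{B}/m$.
\end{nn}

\begin{nn}\label{5.2}
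\textbf{The period theorem.} Let $(A,\mathcal{L})$ be a polarized complex abelian variety of dimension $b$. For an abelian subvariety $A'\neq A$, possibly zero, consider the least distance to $\Lie(A')$ of a period of $A$ not contained in $\Lie(A')$. Let $\nu(A,\mathcal{L})$ be the supremum of these distances over all $A'$. Th\'eor\`eme~1.2 of \cite{GR} states that, if $(A,\mathcal{L})$ is defined over $\Qbar$, then
\begin{align*}
(\deg_{\mathcal{L}}A)^{1/b}\,\big\langle\nu(A,\mathcal{L})^{-2}\big\rangle\leq C(b)\,\max\big\{1,\,h_{\mathrm{Fal}}(A),\,\log\deg_{\mathcal{L}}A\big\},
\end{align*}
where $h_{\mathrm{Fal}}$ is the stable Faltings height and $C(b)$ depends only on $b$.

Let $B\subset J$ be an abelian subvariety of dimension $b\geq1$, and put $m_{B}:=|\Xi\cap B|$. We apply the theorem to $A:=B/(\Xi\cap B)$, polarized by pull-back along the isogeny $A\to B$ induced by multiplication by $m_{B}$. This polarization has degree $m_{B}^{2b-1}\deg B$. If we identify $\Lie(A)$ with $\Lie(B)$ through the quotient map, then the period lattice of $A$ is $\Lambda(\Xi)\cap\Lie(B)$, and the norm is multiplied by $m_{B}$. By \cite{LOZ}, the abelian subvarieties of $J$ fall into finitely many isomorphism classes. Hence
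\begin{align*}
h_{\mathrm{Fal}}(A)\leq h_{\mathrm{Fal}}(B)+\tfrac{1}{2}\log m_{B}\ll\log n.
\end{align*}
Let $\nu_{B}$ denote the quantity $\nu$ of $A$, measured in the original norm of $\Lie(J)$. If $\deg B\ll n$, we obtain
\begin{align}
\label{14}
\big\langle\nu_{B}^{-2}\big\rangle\ll\Big(\frac{m_{B}}{\deg B}\Big)^{1/b}\log n.
\end{align}
If $B$ is simple, then $\nu_{B}$ is the length of a shortest non-zero vector of $\Lambda(\Xi)\cap\Lie(B)$.
\end{nn}

\begin{nn}\label{5.3}
\textbf{Lemma.} \emph{If $J$ is an abelian surface, then $\langle\rho(\Xi)^{-2}\rangle\ll\big(e(\Xi)+n^{5/6}\big)\log n$.}
\begin{proof}
Put $t:=m^{1/6}$. We first show that
\begin{align}
\label{15}
\sum_{e_{B}\geq t}e_{B}\ll e(\Xi)+m/t,
\end{align}
where the sum is over elliptic curves $B\subset J$. Suppose that the complex lines $\Lie(B)\neq\Lie(B')$ meet at the angle $\theta$. The vectors of $\Lambda(\Xi)$ on these two lines generate a sublattice of covolume $\sin^{2}(\theta)/(e_{B}e_{B'})$, whence $e_{B}e_{B'}\ll m\sin^{2}(\theta)$. Among any $k\geq2$ points of $\mathbb{P}^{1}(\mathbb{C})$, there are two at distance $O(k^{-1/2})$. So, for $k\geq2$, the $k$-th largest of the numbers $e_{B}$ is $O((m/k)^{1/2})$. It is at least $t$ only if $k\ll m/t^{2}$, and summing over $k$ gives \eqref{15}.

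We next claim that, for $\Xi$ and for each of its conjugates,
\begin{align}
\label{16}
\rho(\Xi)^{-2}\ll t^{2}\,\nu_{J}^{-2}+\sum_{e_{B}\geq t}\nu_{B}^{-2}.
\end{align}
Let $\omega\in\Lambda(\Xi)$ have length $\rho:=\rho(\Xi)$. If $\omega$ is not tangent to any elliptic curve, then $\nu_{J}\leq\rho$. If it is tangent to an elliptic curve $B$ with $e_{B}\geq t$, then $\nu_{B}=\rho$. In both cases \eqref{16} holds.

Suppose then that $\omega\in\Lie(B)$ with $e_{B}<t$. For the proper subvarieties other than $B$, the distance in the definition of $\nu_{J}$ is at most $\rho$. For $B$ itself it is $O((t/m)^{1/2})$, by Minkowski's theorem applied to the projected lattice of \ref{5.1}. Thus $\nu_{J}^{2}\ll\max\{\rho^{2},t/m\}$. On the other hand, $m_{B}\omega$ is a non-zero period of $B$. The period lattice of $B$ has covolume $\deg B$, and by \cite{LOZ} it has only finitely many possible shapes. Therefore $m_{B}^{2}\rho^{2}\gg\deg B$, that is,
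\begin{align*}
\rho^{2}\gg\frac{1}{e_{B}\,m_{B}}\geq\frac{1}{tm}.
\end{align*}
We conclude that $\nu_{J}^{2}\ll t^{2}\rho^{2}$, which proves \eqref{16}.

The curves in the sum satisfy $\deg B\leq m$. Taking mean values in \eqref{16} and using \eqref{14} and \eqref{15}, we obtain the bound $O\big((t^{2}m^{1/2}+e(\Xi)+m/t)\log n\big)$, as asserted.
\end{proof}
\end{nn}

\begin{nn}\label{5.4}
\textbf{Lemma.} \emph{Let $J=A_{1}\times\ldots\times A_{k}$ be a product of simple polarized abelian varieties, and put $\varepsilon:=1/(20k)$. Then at least one of the following holds:}
\begin{align*}
\big\langle\rho(\Xi)^{-2}\big\rangle\ll n^{1-\varepsilon}\log n\qquad\text{\emph{or}}\qquad e(\Xi)\gg n^{9/10}.
\end{align*}
\begin{proof}
Let $\Xi_{i}$ and $\Xi_{ij}$ be the images of $\Xi$ in $A_{i}$ and $A_{i}\times A_{j}$. Let $\rho^{(i)}$ be the least length of a vector of $\Lambda(\Xi)$ whose $i$-th component is not zero. Then
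\begin{align*}
\rho(\Xi)=\min_{i}\rho^{(i)},\qquad\rho^{(i)}\geq\rho(\Xi_{i}),\qquad\rho^{(i)}\geq\rho(\Xi_{ij})\quad(j\neq i).
\end{align*}
If $\dim A_{i}\geq2$, then \eqref{14} gives $\langle(\rho^{(i)})^{-2}\rangle\ll n^{1/2}\log n$. A vector whose components vanish for all such $i$ is tangent to the product of the elliptic factors. Replacing $J$ by this product and $\Xi$ by its intersection with it, we may assume that all the $A_{i}$ are elliptic curves.

Fix $i$. If $|\Xi_{i}|\leq n^{1-\varepsilon}$, or if $e(\Xi_{ij})\leq n^{1-\varepsilon}$ for some $j\neq i$, then \eqref{14} or Lemma~\ref{5.3} gives $\langle(\rho^{(i)})^{-2}\rangle\ll n^{1-\varepsilon}\log n$. If this happens for every $i$, the first alternative holds.

Otherwise there is an index $i$ with $|\Xi_{i}|>n^{1-\varepsilon}$ such that, for each $j\neq i$, some elliptic curve $B_{j}\subset A_{i}\times A_{j}$ satisfies $|\Xi_{ij}\cap B_{j}|>n^{1-\varepsilon}\deg B_{j}$. Then both $\deg B_{j}$ and the index of $\Xi_{ij}\cap B_{j}$ in $\Xi_{ij}$ are less than $n^{\varepsilon}$. Since $|\Xi_{i}|>n^{\varepsilon}$, we have $B_{j}\neq0\times A_{j}$, so $B_{j}$ is finite over $A_{i}$. Consider the algebraic group
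\begin{align*}
Z:=\{x\in J\,|\,(x_{i},x_{j})\in B_{j}\text{ for all }j\neq i\}.
\end{align*}
It is the fiber product of the $B_{j}$ over $A_{i}$, so it has dimension $1$ and degree $O(\prod_{j}\deg B_{j})=O(n^{(k-1)\varepsilon})$. The subgroup $\Xi\cap Z$ has index at most $n^{(k-1)\varepsilon}$ in $\Xi$. The identity component $B$ of $Z$ thus satisfies
\begin{align*}
e_{B}\geq\frac{|\Xi\cap Z|}{\deg Z}\gg n^{1-2k\varepsilon}=n^{9/10},
\end{align*}
which is the second alternative.
\end{proof}
\end{nn}

\begin{nn}\label{5.5}
\textbf{Proposition.} \emph{There is a constant $\eta>0$ such that, for $T$ bounded below by a positive constant,}
\begin{align*}
\big\langle\Sigma_{T}(\Xi)\big\rangle\ll nT^{-1/2}+n^{1-\eta}+e(\Xi)\log n.
\end{align*}
\begin{proof}
Fix an isogeny from $J$ to a product as in Lemma~\ref{5.4}, and let $\Xi'$ be the image of $\Xi$. The isogeny embeds $\Lambda(\Xi)$ into $\Lambda(\Xi')$ and changes lengths by bounded factors. Taking identity components of preimages of elliptic curves shows that $e(\Xi')\ll e(\Xi)$. So we may assume that $J$ is such a product. If the first alternative of Lemma~\ref{5.4} holds, the assertion follows from \eqref{13}, because $\rho_{2}\geq\rho_{1}$.

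In the second alternative, let $B$ be an elliptic curve with $e_{B}=e(\Xi)\gg n^{9/10}$. The projection of $\Lambda(\Xi)$ to $\Lie(B)^{\perp}$ has covolume $\gg n^{-1/10}$. Its successive minima are bounded, since it contains the projection of the period lattice of $J$. Hence its first minimum is $\gg n^{-1/10}$. In other words, every vector of $\Lambda(\Xi)$ outside $\Lie(B)$ has length $\gg n^{-1/10}$, and the same holds for all conjugates. By \eqref{14}, we get
\begin{align*}
\big\langle\rho_{1}^{-2}\big\rangle\ll\big\langle\nu_{B}^{-2}\big\rangle+n^{1/5}\ll e_{B}\log n.
\end{align*}
Now consider two linearly independent lattice vectors of lengths $\rho_{1}$ and $\rho_{2}$. If both lie in $\Lie(B)$, then $\rho_{1}\rho_{2}\geq1/e_{B}$. If not, then $\rho_{2}\gg n^{-1/10}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\big\langle(\rho_{1}\rho_{2})^{-1}\big\rangle\ll e_{B}+n^{1/10}\big\langle\rho_{1}^{-2}\big\rangle^{1/2}\ll e_{B}+n^{3/5}(\log n)^{1/2}\ll e_{B}.
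\end{align*}
Inserting these two estimates into \eqref{13} completes the proof.
\end{proof}
\end{nn}

\section{The mean value of Faltings's delta function}

We return to the coverings of section~2. For $\sigma\in\mathcal{G}$, we write $X^{\sigma}=\Gamma^{\sigma}\backslash\HH$, where $\Gamma^{\sigma}$ is a normal subgroup of the group $\Gamma_{0}^{\sigma}$ uniformizing the conjugate base.

\begin{nn}\label{6.1}
\textbf{Theorem.} \emph{There are constants $c,C,\eta>0$, depending only on the base, such that the following holds for every covering $X$. For all $T\geq1$, we have
\begin{align}
\label{17}
\int_{\mathcal{G}}\bigg|\frac{\dF(X^{\sigma})}{g_{X}-1}-D_{T}(\Gamma^{\sigma})\bigg|\,\mathrm{d}\sigma\leq C\bigg(\frac{\log g_{X}}{\gon(X)}+T^{-1/4}+g_{X}^{-\eta}+\frac{T}{g_{X}}\bigg).
\end{align}
For $1\leq T\leq g_{X}^{1/4}$ and every $\sigma\in\mathcal{G}$, we have}
\begin{align}
\label{18}
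\frac{\dF(X^{\sigma})}{g_{X}-1}-D_{T}(\Gamma^{\sigma})\geq c\,\frac{\log g_{X}}{\gon(X)}-C\,T^{-1/2}.
\end{align}
\begin{proof}
Let $e(X)$ be the maximum of $e(\Xi_{X'})$ over $X'\in\mathcal{I}(X)$. We apply Proposition~\ref{4.4} to all conjugates of $X$, and then Proposition~\ref{5.5} to each of the finitely many Jacobians which can occur. This gives
\begin{align}
\label{19}
\big\langle R_{T}(X)\big\rangle\ll nT^{-1/4}+n^{1-\eta}+e(X)\log n.
\end{align}
Let $B\subset\Pic^{0}(X')$ be an elliptic curve. The inclusion is induced by a morphism $X'\to B^{\vee}$ of degree $\deg B$. The subgroup $\Xi_{X'}\cap B$ of $B=\Pic^{0}(B^{\vee})$ determines an isogeny $E\to B^{\vee}$ of degree $|\Xi_{X'}\cap B|$. The line bundles in this subgroup become trivial on $X$, so the composite $X\to X'\to B^{\vee}$ lifts to $E$. The lift has degree at most $n/e_{B}$, and $E$ is a double covering of $\mathbb{P}^{1}$. Hence
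\begin{align*}
e(X)\leq\frac{2n}{\gon(X)}.
\end{align*}
Together with \eqref{11} and \eqref{19}, this proves \eqref{17}.

For the lower bound we use Korevaar's theorem \cite{Korevaar}: if a compact Riemann surface admits a holomorphic map of degree $p$ to $\mathbb{P}^{1}$, then, for every conformal metric, the product of $\lambda_{j}$ and the area is $O(pj)$, with an absolute constant. For each conjugate of $X$, this reads
\begin{align*}
\lambda_{j}\ll\frac{j\,\gon(X)}{n}\qquad(j\geq1).
\end{align*}
We may assume that $n$ is large, since there are only finitely many coverings of bounded degree. Suppose that $\gon(X)\leq n^{1/2}$. Then $\lambda_{j}T\ll1$ for $j\leq n^{1/4}$, and therefore
\begin{align*}
R_{T}(X^{\sigma})\gg\frac{n}{\gon(X)}\sum_{j\leq n^{1/4}}\frac{1}{j}\gg\frac{n\log n}{\gon(X)}.
\end{align*}
In the given range of $T$, the error term in \eqref{11} is $O(nT^{-1/2})$, and \eqref{18} follows. If $\gon(X)>n^{1/2}$, then $\log(g_{X})/\gon(X)\ll T^{-1/2}$, and \eqref{18} follows from \eqref{11} and $R_{T}(X^{\sigma})\geq0$.
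\end{proof}
\end{nn}

\begin{nn}\label{6.2}
\textbf{Corollary.} \emph{There are constants $c,C>0$, depending only on the base, such that
\begin{align*}
c\,\frac{g_{X}\log g_{X}}{\gon(X)}+\kappa g_{X}-C\,g_{X}^{7/8}\,\leq\,\langle\dF(X)\rangle\,\leq\,C\,\frac{g_{X}\log g_{X}}{\gon(X)}+C\,g_{X}.
\end{align*}
In particular, a family of coverings satisfies $\langle\dF(X)\rangle=O(g_{X})$ if and only if $\gon(X)\gg\log g_{X}$.}
\begin{proof}
Take $T=1$ in \eqref{17} and use $D_{1}(\Gamma^{\sigma})=O(1)$. Then take $T=g_{X}^{1/4}$ in \eqref{18} and use $D_{T}(\Gamma^{\sigma})\geq\kappa$.
\end{proof}
\end{nn}

\begin{nn}\label{6.3}
\textbf{Towers.} Let $\ldots\to X_{2}\to X_{1}\to X_{0}$ be a tower in which each $X_{k}$, $k\geq1$, is a covering of the base, and in which the genera $g_{k}$ tend to infinity. For $\sigma\in\mathcal{G}$, write $X_{k}^{\sigma}=\Gamma_{k}^{\sigma}\backslash\HH$ and put $\Gamma_{\infty}^{\sigma}:=\bigcap_{k}\Gamma_{k}^{\sigma}$. The estimate \eqref{10} passes to the limit and holds for $\Gamma_{\infty}^{\sigma}$. So the gradient term in \eqref{2} converges as $T\to\infty$, uniformly in $\sigma$, while the other term increases with $T$. We may thus define
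\begin{align*}
\delta^{(2)}(\sigma):=\lim_{T\to\infty}D_{T}(\Gamma_{\infty}^{\sigma})\in[\kappa,\infty],
\end{align*}
and this limit commutes with integration over $\mathcal{G}$. The value $\delta^{(2)}(\sigma)$ equals $\kappa$ if and only if $\Gamma_{\infty}^{\sigma}$ is trivial. It is finite if and only if the heat kernel of $\Gamma_{\infty}^{\sigma}\backslash\HH$ is integrable at $t=\infty$, that is, if and only if this open Riemann surface carries a Green's function.
\end{nn}

\begin{nn}\label{6.4}
\textbf{Theorem.} \emph{For a tower as in \ref{6.3}, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\gon(X_{k})/\log g_{k}$ tends to infinity.
\item[\rm(ii)] The function $\delta^{(2)}$ is integrable on $\mathcal{G}$, and
\begin{align*}
\lim_{k\to\infty}\frac{\langle\dF(X_{k})\rangle}{g_{k}}=\int_{\mathcal{G}}\delta^{(2)}(\sigma)\,\mathrm{d}\sigma.
\end{align*}
\end{itemize}
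If they hold, then the functions $\sigma\mapsto\dF(X_{k}^{\sigma})/g_{k}$ converge to $\delta^{(2)}$ in $L^{1}(\mathcal{G})$, and $\Gamma_{\infty}^{\sigma}\backslash\HH$ carries a Green's function for almost every $\sigma$.}
\begin{proof}
Put $f_{k}(\sigma):=\dF(X_{k}^{\sigma})/(g_{k}-1)$ and $d_{T}(\sigma):=D_{T}(\Gamma_{\infty}^{\sigma})$. For fixed $T$, the locally constant functions $\sigma\mapsto D_{T}(\Gamma_{k}^{\sigma})$ are uniformly bounded. By \eqref{3} they converge to $d_{T}$ pointwise, and hence in $L^{1}(\mathcal{G})$.

If (i) holds, then \eqref{17} gives
\begin{align*}
\limsup_{k\to\infty}\|f_{k}-d_{T}\|_{L^{1}(\mathcal{G})}\leq C\,T^{-1/4}.
\end{align*}
Thus $(d_{T})$ and $(f_{k})$ are Cauchy in $L^{1}(\mathcal{G})$ and have the same limit. This limit agrees almost everywhere with the pointwise limit $\delta^{(2)}$ of the $d_{T}$. This proves (ii) and the final assertions.

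If (ii) holds, we integrate \eqref{18} over $\mathcal{G}$ and let $k\to\infty$. We obtain
\begin{align*}
c\,\limsup_{k\to\infty}\frac{\log g_{k}}{\gon(X_{k})}\leq\int_{\mathcal{G}}\big(\delta^{(2)}-d_{T}\big)\,\mathrm{d}\sigma+C\,T^{-1/2}.
\end{align*}
The right-hand side tends to $0$ as $T\to\infty$, which proves (i).
\end{proof}
\end{nn}

\begin{nn}\label{6.5}
\textbf{Corollary.} \emph{If the group $\Gamma_{0}$ is perfect, then every covering satisfies
\begin{align*}
\dF(X)=(g_{X}-1)D_{T}(\Gamma)+O\big(g_{X}T^{-1/4}+T+\log g_{X}\big)\qquad(T\geq1).
\end{align*}
In particular, there is an absolute constant $C$ such that $|\dF(X)|\leq C\,g_{X}$ for every Hurwitz curve $X$.}
\begin{proof}
Since $\Gamma_{0}$ is perfect, $X_{0}$ has genus $0$. Let $X'\in\mathcal{I}(X)$ have positive genus. The perfect group $G$ acts on $\Lie(\Pic^{0}(X'))$ by isometries, preserves $\Lambda(\Xi_{X'})$, and fixes no non-zero vector. As $\mathrm{O}(2)$ is solvable, the orbit of a shortest lattice vector spans a real subspace of dimension at least $3$. Hence $\rho_{1}=\rho_{2}=\rho_{3}$. For $r\geq\rho_{1}$, the terms with $i=1,2$ in the first sum of \eqref{12} are then dominated by the term with $i=3$, and we get $\Sigma_{c_{3}T}(\Xi_{X'})\ll nT^{-1/2}$. The first assertion now follows from Propositions~\ref{3.3} and~\ref{4.4}. Hurwitz curves are the coverings for which $\Gamma_{0}$ is the triangle group of type $(2,3,7)$, and this group is perfect.
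\end{proof}
\end{nn}

\begin{nn}\label{6.6}
\textbf{Remarks.} (i) In general the mean value cannot be dispensed with. Let $q=0$, and let the Jacobian of $X_{0}$ be simple. Fix a surjection $\alpha\colon\Gamma_{0}\to\mathbb{Z}$, and let $X$ be the cyclic covering obtained by reducing $\alpha$ modulo a large prime $p$. Choose a smooth real function $u$ on $\HH$ with $u(\gamma z)=u(z)+\alpha(\gamma)$. The test function $\exp(2\pi iu/p)$ shows that $\lambda_{1}\ll p^{-2}$, so \eqref{11} gives $\dF(X)\gg g_{X}^{2}$. However, $\mathcal{I}(X)=\{X_{0}\}$ and $e(X)=0$, so \eqref{11} and \eqref{19} give $\langle\dF(X)\rangle=O(g_{X})$.

(ii) The gonality term does occur. Let $q=0$, let $X_{0}$ map onto an elliptic curve $E$, and let $X$ be a component of the pull-back of an isogeny to $E$. Then $\gon(X)$ is bounded, and $\langle\dF(X)\rangle$ has order $g_{X}\log g_{X}$.

(iii) Condition (i) of Theorem~\ref{6.4} can often be read off from the Galois groups. Indeed, $e(X)$ is at most the square of the exponent of $G$. Comparing \eqref{11} and \eqref{19} with \eqref{18}, we see that the condition holds whenever this square is $o(n/\log n)$. For example, let $q=0$, and let $X_{k+1}$ be the maximal unramified abelian covering of $X_{k}$ of exponent $2$. The group of $X_{k}$ over $X_{0}$ has exponent at most $2^{k}$ and order at least $16^{k}$. All the groups $\Gamma_{\infty}^{\sigma}$ are trivial, because surface groups are residually $2$-groups. Hence $\langle\dF(X_{k})\rangle/g_{k}$ tends to $\kappa$.
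\end{nn}

\section{Application to Noether's formula and Parshin's inequality}

\begin{nn}\label{7.1}
\textbf{The set-up.} Let $X$ be a covering, and let $L$ be a number field over which $X$ has a semistable minimal regular model $\mathcal{X}$. Let $\overline{\omega}_{\mathcal{X}}$ be the relative dualizing sheaf with the Arakelov metric, and let $\delta_{\mathfrak{p}}$ be the number of geometric singular points in the fiber above a prime $\mathfrak{p}$. The numbers
\begin{align*}
\omega^{2}(X):=\frac{\overline{\omega}_{\mathcal{X}}^{2}}{[L\colon\mathbb{Q}]},\qquad\delta_{\mathrm{fin}}(X):=\frac{1}{[L\colon\mathbb{Q}]}\sum_{\mathfrak{p}}\delta_{\mathfrak{p}}\log N_{L/\mathbb{Q}}(\mathfrak{p})
\end{align*}
do not depend on $L$. With $h_{\mathrm{Fal}}(X)$ the stable Faltings height of the Jacobian, the arithmetic Noether formula \cite{Faltings}, \cite{MB} reads
\begin{align*}
12\,h_{\mathrm{Fal}}(X)=\omega^{2}(X)+\delta_{\mathrm{fin}}(X)+\langle\dF(X)\rangle-4g_{X}\log(2\pi).
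\end{align*}
\end{nn}

\begin{nn}\label{7.2}
\textbf{Corollary.} \emph{For every covering $X$, we have
\begin{align*}
12\,h_{\mathrm{Fal}}(X)=\omega^{2}(X)+\delta_{\mathrm{fin}}(X)+O\bigg(g_{X}+\frac{g_{X}\log g_{X}}{\gon(X)}\bigg).
\end{align*}
In a tower in which $\gon(X_{k})/\log g_{k}$ tends to infinity, we have}
\begin{align*}
\lim_{k\to\infty}\frac{12\,h_{\mathrm{Fal}}(X_{k})-\omega^{2}(X_{k})-\delta_{\mathrm{fin}}(X_{k})}{g_{k}}=\int_{\mathcal{G}}\delta^{(2)}(\sigma)\,\mathrm{d}\sigma-4\log(2\pi).
\end{align*}
\begin{proof}
Combine Noether's formula with Corollary~\ref{6.2} and Theorem~\ref{6.4}.
\end{proof}
\end{nn}

\begin{nn}\label{7.3}
\textbf{Parshin's inequality.} The inequality proposed in \cite{Parshin} bounds $\omega^{2}(X)$ by a multiple of $\delta_{\mathrm{fin}}(X)+\langle\dF(X)\rangle$, plus a multiple of $g_{X}$ times the logarithm of the root discriminant of $L$, plus a constant. Section~7 of \cite{JK2} estimates the archimedean term of this inequality in terms of a minimum of Laplace eigenvalues. For Galois coverings of a fixed base, Corollary~\ref{6.2} determines its size without reference to any eigenvalue. It is $O(g_{X})$ exactly when $\gon(X)\gg\log g_{X}$, and it is always $O(g_{X}\log g_{X})$. The inequality itself, and with it an effective bound for the heights of rational points, is not addressed by our results.
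\end{nn}

\end{document}
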